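\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\Dw{\mathcal{D}_{\omega}}
\def\lw{\ell_{\omega}}
\def\ex{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\le{\leq}
\renewcommand\ge{\geq}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title{Hyperlogarithms and Hairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Cantor bouquet Julia set in the Eremenko--Lyubich class has continuum many non-analytic hairs, and that for functions of finite order in this class only countably many disjoint curves in the escaping set can contain an analytic arc. Both results hold for a Denjoy--Carleman class defined by the hyperlogarithm $\lw$, and for the second result this class is sharp.
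\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
For $0<\lambda<1/\ex$ the Julia set of $\lambda\ex^z$ is a disjoint union of curves tending to infinity, called \emph{hairs}. Their study goes back to Devaney and Krych~\cite{DK}. Viana~\cite{V} proved in 1988 that the hairs of exponential maps are $C^\infty$, and asked whether they are analytic; see also \cite[Question 7.19]{BeR}. Cui, Huang, and Wang~\cite{CHW} recently showed that they are not, trivial cases apart.

Hairs occur far beyond the exponential family. Their usual setting is the Eremenko--Lyubich class $\B$ of transcendental entire functions with a bounded set of critical and asymptotic values~\cite{EL}. For $f\in\B$ of finite order, every escaping point is joined to infinity by a curve of escaping points~\cite{RRRS}, and if $f$ is moreover of disjoint type, then its Julia set is a \emph{Cantor bouquet} of hairs~\cite{Ba,BJR}. In this generality little is known about regularity; Comd\"uhr~\cite{Co} constructed such an $f$ with nowhere differentiable hairs. At the other extreme, \cite[Question~1]{CHW} asks whether there is an entire function with a Cantor bouquet Julia set whose hairs are analytic, trivial ones aside.

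\bigskip\noindent
We answer this question negatively for the whole class $\B$, with no assumption on growth. For $f\in\B$ of finite order we also settle Viana's question, up to countably many exceptional curves. In both cases we exclude much more than analyticity. Our proofs need the singular values to be bounded, so the question of \cite{CHW} remains open for functions outside $\B$.

We measure smoothness with a function from the logarithmic hyperseries of van den Dries, van der Hoeven, and Kaplan~\cite{DHK}. They extend the sequence $\ell_0=x$, $\ell_1=\log x,\dots$ of iterated logarithms by a hyperlogarithm $\lw$ with
\[ \lw\circ\ell_1\ =\ \lw-1,\qquad \lw'\ =\ \prod_n\ell_n^{-1}, \]
and use $\lw$ as a coordinate in which composition with $\ell_1$ is a translation. We use it as a coordinate for the distance $d$ between two neighboring hairs. The first identity implies that $\lw(\log 1/d)$ changes by a definite amount along the hairs. The second identity, combined with an inequality of Bang~\cite{Bang}, forbids such a change if the hairs are too smooth.

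On a related topic, Denjoy classes of transfinite order were introduced by \'Ecalle, who met them in conjugacy problems for germs at $+\infty$; see \cite{Ec}. Our estimates on tracts are modeled on those of \cite{EL,RRRS}.

We now give precise definitions and statements. Throughout, $j,k,n$ range over $\N=\{0,1,2,\dots\}$, and $\exp_n$, $\log_n$ are the $n$th iterates of $\exp$, $\log$. The supremum norm on an interval $J$ is $\|\cdot\|_J$, and $\|\cdot\|:=\|\cdot\|_{[0,1]}$. A \emph{curve} is the image of a nondegenerate interval under an injective continuous map into $\C$; it is an \emph{arc} if the interval is compact.

\subsection*{The hyperlogarithm}
We need $\lw$ only as a real function. Define $\lw:[1,\infty)\to[0,\infty)$ by
\[ \lw(x)\ :=\ \log x\ \text{ for }1\le x\le\ex,\qquad \lw(\ex^x)\ :=\ \lw(x)+1\ \text{ for }x\ge1. \]
This is an increasing bijection of class $C^1$. We set $\Lambda:=1/\lw'$, so
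\[ \Lambda(x)\ =\ x\cdot\log x\cdots\log_j x,\qquad\text{where $j$ is maximal with }\log_jx\ge1. \]

\subsection*{The class $\Dw$}
A $C^\infty$ function $h$ on an interval is \emph{of class $\Dw$} if
\[ \|h^{(k)}\|_J^{1/k}\ =\ o\big(\Lambda(k)\big)\qquad(k\to\infty) \]
for every compact subinterval $J$. This class contains the analytic functions, and for each $n$ the Denjoy class given by $\|h^{(k)}\|_J^{1/k}=O(k\log k\cdots\log_nk)$. A curve is \emph{of class $\Dw$} if each of its points, other than an endpoint, is interior to a subarc that has a parametrization of class $\Dw$ with nowhere vanishing derivative. Thus analytic curves are of class $\Dw$. Nothing is required at endpoints.

\subsection*{Cantor bouquets}
Let $J(f)$ be the Julia set of $f$ and $I(f):=\{z:f^n(z)\to\infty\}$ its escaping set. For $f\in\B$ we have $I(f)\subseteq J(f)$ by \cite{EL}. We refer to \cite{AO,BJR} for the definition of a Cantor bouquet. We use only one of its consequences: each connected component is a closed subset of $\C$ homeomorphic to $[0,\infty)$. These components are the hairs.

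\begin{theorem}\label{A}
Suppose $f\in\B$ and $J(f)$ is a Cantor bouquet. Then continuum many hairs of $f$ are not of class $\Dw$, and hence not analytic.
\end{theorem}

\noindent
We prove this in Section~\ref{sec:inv}, as a consequence of a result about any $f\in\B$ with an invariant curve.

\subsection*{Finite order}
Here we can say much more, and we need no assumption on $J(f)$:

\begin{theorem}\label{B}
Suppose $f\in\B$ has finite order. Then every family of pairwise disjoint arcs of class $\Dw$ in $I(f)$ is countable.
\end{theorem}

\noindent
So in any family of pairwise disjoint hairs in $I(f)$, all but countably many are nowhere analytic. The proof is in Section~\ref{sec:fin}. In Section~\ref{fs} we check that Theorem~\ref{B} becomes false if $o(\Lambda(k))$ is replaced by $O(\Lambda(k))$ in the definition of $\Dw$. We also show there that exceptional hairs need not be straight: one can be half of a parabola.

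\section{Preliminaries}\label{prelim}

\noindent
This section contains the facts on $\lw$ and $\Dw$ that we need, and the standard estimates for functions in $\B$.

\subsection*{Growth of $\lw$ and $\Lambda$}

\begin{lemma}\label{growth}
The following hold:
\begin{enumerate}
\item[(i)] $y/x\le\Lambda(y)/\Lambda(x)\le(y/x)^2$ for $1\le x\le y$;
\item[(ii)] for each $c>0$, both $\lw(x^c)-\lw(x)$ and $\lw(cx)-\lw(x)$ tend to $0$ as $x\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be maximal with $\log_jx\ge1$. Outside a discrete set of $x$ we have
\[ \frac{x\Lambda'(x)}{\Lambda(x)}\ =\ 1+\sum_{i=1}^j\frac1{\log x\cdots\log_ix}. \]
If $j\ge1$, then $\log x\ge\exp_{j-1}(1)\ge j$. So the right side lies in $[1,2]$, which gives (i). For large $x$ we have $\lw(x^c)-\lw(x)=\lw(\log_2x+\log c)-\lw(\log_2x)$, and this tends to $0$ since $\lw'\to0$. The other part of (ii) follows from $x^{1/2}\le cx\le x^2$ for large $x$.
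\end{proof}

\noindent
Set $P_k:=\Lambda(1)\cdots\Lambda(k)$, with $P_0=1$. By (i) and $k!\ge(k/\ex)^k$ we have
\[ \ex^{-2k}\Lambda(k)^k\ \le\ P_k\ \le\ \Lambda(k)^k\qquad(k\ge1). \]
Thus $h\in C^\infty[0,1]$ is of class $\Dw$ iff for each $\eta>0$ there is a $C\ge1$ such that
\begin{equation}\label{bound}
\|h^{(k)}\|\ \le\ C\eta^kP_k\quad\text{for all }k.
\end{equation}
In other words, $\Dw$ is the Denjoy--Carleman class of Beurling type with weight $(P_k)$. The sequence $(P_k/k!)$ is log-convex, $(P_k/k!)^{1/k}\to\infty$, and $P_k/P_{k-1}\le k^2$. A Beurling class with these properties contains the real analytic maps and is closed under composition and local inversion~\cite{RS}. Hence real analytic changes of coordinates preserve curves of class $\Dw$, and if the graph of a $C^1$ function $h$ is contained in the interior of such a curve, then $h$ is of class $\Dw$.

\subsection*{Propagation of smallness}
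The next result says that $\lw(\log 1/|\delta|)$ cannot drop by much if $\delta$ satisfies (\ref{bound}) with small $\eta$. The second half of its proof is Bang's argument \cite{Bang}; see also \cite{NSV}.

\begin{prop}\label{prop}
Let $\eta>0$ and $C\ge1$. Then the following holds for all sufficiently large real $q$. Suppose $\delta\in C^\infty[0,1]$ is real valued and $\|\delta^{(k)}\|\le C\eta^kP_k$ for all $k$. Suppose $J\subseteq[0,1]$ is an interval of length $\ge1/q$, and each closed subinterval of $J$ of length $q^{-3}$ contains a point where $|\delta|\le\ex^{-q}$. Then
\[ \|\delta\|\ \le\ \ex^{-p},\qquad\text{where }\ \lw(p)\ =\ \lw(q)-3\eta. \]
\end{prop}
\begin{proof}
Set $M_k:=C\eta^kP_k$ and $\mu_k:=M_k/M_{k-1}=\eta\Lambda(k)$. Then $(\mu_k)$ is increasing and unbounded, so $M:=\min_kM_k>0$. For $x\in[0,1]$ put
\[ B(x)\ :=\ \sup_j\frac{|\delta^{(j)}(x)|}{\ex^jM_j}. \]
Note that the terms with $j\ge k$ in this supremum are at most $\ex^{-k}$.

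We first find a point where $B$ is small. Let $N:=\lfloor q^{1/2}\rfloor$ and take a closed interval $J'\subseteq J$ of length $N^{-3}$. Divide it into $2N$ equal parts. From every second part choose a point where $|\delta|\le\ex^{-q}$. This gives $N$ points at mutual distances $\ge N^{-4}/2$. For $j<N$, the mean value theorem for the divided difference at $j+1$ of these points yields a point of $J'$ where
\[ |\delta^{(j)}|\ \le\ (4N^4)^j\ex^{-q}\ \le\ \epsilon\ :=\ (4N^4)^N\ex^{-N^2}. \]
Hence $\|\delta^{(j)}\|_{J'}\le\epsilon+N^{-3}\|\delta^{(j+1)}\|_{J'}$ for $j<N$, and downward induction gives
\[ \|\delta^{(j)}\|_{J'}\ \le\ 2\epsilon+N^{-3(N-j)}M_N\ \le\ 2\epsilon+(\mu_NN^{-3})^{N-j}M_j. \]
For large $q$ we have $2\epsilon\le M\ex^{-N}/2$ and $\mu_NN^{-3}\le\eta/N\le\ex^{-2}$. The right side is then at most $\ex^{j-N}M_j$. Thus $B\le\ex^{-N}$ on $J'$.

Next, suppose $k\ge1$, $B(x)\le\ex^{-k}$, and $|y-x|\le1/(\ex\mu_k)$. For $j<k$, Taylor's formula with remainder involving $\delta^{(k)}$ gives
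\[ |\delta^{(j)}(y)|\ \le\ \sum_{i=0}^{k-j}\ex^{j+i-k}M_{j+i}\frac{|y-x|^i}{i!}\ \le\ \ex^{j-k}M_j\exp\big(\ex\mu_k|y-x|\big)\ \le\ \ex^{j+1-k}M_j, \]
so $B(y)\le\ex^{1-k}$. Let $r:=\lceil p+\log C\rceil$. By Lemma~\ref{growth}(ii) the difference $\lw(N+1)-\lw(r+1)$ tends to $3\eta$ as $q\to\infty$. So for large $q$ we have $r<N$ and
\[ \sum_{k=r+1}^N\frac1{\ex\mu_k}\ =\ \frac1{\ex\eta}\sum_{k=r+1}^N\lw'(k)\ \ge\ \frac{\lw(N+1)-\lw(r+1)}{\ex\eta}\ \ge\ 1. \]
Applying the previous step with $k=N,N-1,\dots,r+1$, we reach every point of $[0,1]$ from $J'$. Thus $B\le\ex^{-r}$ everywhere, and $\|\delta\|\le C\ex^{-r}\le\ex^{-p}$.
\end{proof}

\subsection*{Logarithmic coordinates}
Let $f\in\B$. After a linear conjugation we assume that $f(0)$ and the singular values of $f$ have modulus less than $\ex^{-8\pi}$. Let $H:=\{\zeta:\re\zeta>0\}$. The components of $\{w:|f(\ex^w)|>1\}$ are the \emph{tracts}. By \cite{EL} there is a $2\pi i$-periodic holomorphic function $F$ on the union of the tracts such that
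\[ \exp F(w)\ =\ f(\ex^w), \]
$F$ maps each tract $T$ conformally onto $H$, and $T$ is disjoint from the tracts $T\pm2\pi ik$ for $k\ge1$. Let $\psi_T:H\to T$ be the inverse of $F|_T$. No tract contains a disc of radius $>\pi$, so by Koebe's quarter theorem,
\begin{equation}\label{EL}
|\psi_T'(\zeta)|\ \le\ 4\pi/\re\zeta.
\end{equation}
Let $\rho$ be the hyperbolic distance on $H$, with density $1/\re\zeta$. Then (\ref{EL}) gives $|z-w|\le4\pi\rho\big(F(z),F(w)\big)$ for $z,w\in T$. By the usual formula for $\rho$ this becomes
\begin{equation}\label{sep}
|F(z)-F(w)|\ \ge\ 2\sqrt{\re F(z)\re F(w)}\ \sinh\frac{|z-w|}{8\pi}\qquad(z,w\in T).
\end{equation}
For $K>0$, let $J_K$ be the set of $w$ such that $F^n(w)$ is defined and $\re F^n(w)\ge K$ for all $n$. If $\alpha\subseteq J_K$ is connected, then each $F^n(\alpha)$ lies in a single tract.

\subsection*{Pulling back discs}
Let $\Delta(\zeta,R)$ be the closed hyperbolic disc in $H$ with center $\zeta$ and radius $R$. For $w\in J_K$ and $n\ge1$, let $w_n:=F^n(w)$, let $T_j$ be the tract containing $F^j(w)$, and set
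\[ \Psi_n\ :=\ \psi_{T_0}\circ\cdots\circ\psi_{T_{n-1}},\qquad r_n(w)\ :=\ \re w_n\,/\,|(F^n)'(w)|. \]

\begin{lemma}\label{koebe}
Let $R\ge1$ and $K\ge16\pi R$. Then $\Psi_n$ is defined and univalent on $\Delta(w_n,2R)$, and for a constant $C$ depending only on $R$:
\begin{enumerate}
\item[(i)] $|\Psi_n(\zeta)-w|\le C\,r_n(w)$ for $\zeta\in\Delta(w_n,R)$;
\item[(ii)] $|\Psi_n(\zeta)-w|\le C\,|\zeta-w_n|/\re w_n$ for $\zeta\in\Delta(w_n,R)$;
\item[(iii)] $\Psi_n\big(\Delta(w_n,1)\big)$ contains the disc with center $w$ and radius $r_n(w)/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{EL}), $\psi_{T_{n-1}}$ maps $\Delta(w_n,2R)$ into the Euclidean disc of radius $8\pi R\le\frac12\re w_{n-1}$ about $w_{n-1}$. This disc lies in $\Delta(w_{n-1},\log2)$, so the first claim follows by induction. Koebe's theorems give (i) and (iii), and also $|\Psi_n(\zeta)-w|\le C|\Psi_n'(w_n)|\,|\zeta-w_n|$ on $\Delta(w_n,R)$. For (ii), note that $|\Psi_n'(w_n)|\le4\pi/\re w_n$ by (\ref{EL}).
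\end{proof}

\section{Curves Near an Invariant Curve}\label{sec:inv}

\noindent
In this section $f\in\B$ is arbitrary. We prove the following, and then deduce Theorem~\ref{A}.

\begin{prop}\label{inv}
Suppose $\beta:[0,\infty)\to\C$ is continuous and injective, $\beta(t)\to\infty$ as $t\to\infty$, and $f(\beta(t))=\beta(t+1)$ for all $t$. Then $I(f)$ contains continuum many pairwise disjoint curves that tend to $\infty$ and are not of class $\Dw$.
\end{prop}

\subsection*{A Cantor set of curves}
Take $K\ge64\pi$ so large that for every univalent $\psi$ on $H$,
\begin{equation}\label{dist}
\tfrac12\ \le\ |\psi'(\zeta)/\psi'(\zeta_0)|\ \le\ 2\qquad\text{whenever }\re\zeta_0\ge K,\ |\zeta-\zeta_0|\le4\pi.
\end{equation}
This is possible by Koebe's distortion theorem. Discarding an initial part of $\beta$, we have $\beta=\ex^\gamma$ with $\gamma$ continuous and $\re\gamma\ge K+4\pi$. Adding a multiple of $2\pi i$ to $\gamma$ we arrange $F(\gamma(t))=\gamma(t+1)$. Let $T$ be the tract containing $\gamma$, and put
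\[ \psi_0\ :=\ \psi_T,\qquad\psi_1\ :=\ \psi_T+2\pi i. \]
On the half-plane $\re\zeta\ge K$ these maps have derivative of modulus $\le1/16$. Let $U(t)$ be the closed disc of radius $4\pi$ about $\gamma(t)$. Then $\psi_0$ and $\psi_1$ map $U(t+1)$ into $U(t)$. For $s\in\{0,1\}^\N$ we set
\[ \Psi_{s,n}\ :=\ \psi_{s_0}\circ\cdots\circ\psi_{s_{n-1}},\qquad\gamma_s(t)\ :=\ \lim_{n\to\infty}\Psi_{s,n}\big(\gamma(t+n)\big). \]
The limit is uniform, and $|\gamma_s-\gamma|\le2\pi\cdot\frac{16}{15}<7$. With $\sigma$ the shift on $\{0,1\}^\N$,
\[ F^n(\gamma_s(t))\ =\ \gamma_{\sigma^ns}(t+n)\ \in\ T+2\pi is_n. \]
So the $\gamma_s$ are pairwise disjoint, and $\ex^{\gamma_s}$ lies in $I(f)$ and tends to $\infty$. Each $\gamma_s$ is injective: if $\gamma_s(t)=\gamma_s(t')$, then $|\gamma(t+n)-\gamma(t'+n)|\le14$ for all $n$, and pulling back gives $\gamma(t)=\gamma(t')$.

Put $D_n(t):=|(F^n)'(\gamma(t))|\ge16^n$. By (\ref{dist}), the function $D_n(t)|\Psi_{s,n}'|$ takes values in $[2^{-n},2^n]$ on $U(t+n)$, and so
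\begin{equation}\label{der}
D_n(t)^{-2}\ \le\ |\Psi_{s,n}'|\ \le\ D_n(t)^{-1/2}\quad\text{on }U(t+n).
\end{equation}

\begin{lemma}\label{two}
Suppose $s$ and $s'$ first differ at the index $n$. Then for all $t\ge0$,
\[ |\gamma_s(t)-\gamma_{s'}(t)|\ \le\ 14\,D_n(t)^{-1/2},\qquad\dist\big(\gamma_s(t),\gamma_{s'}\big)\ \ge\ \tfrac14D_{n+1}(t)^{-2}. \]
\end{lemma}
\begin{proof}
The points $\gamma_s(t)$ and $\gamma_{s'}(t)$ are the images under $\Psi_{s,n}$ of two points of $U(t+n)$ at distance $\le14$. Now (\ref{der}) gives the first inequality.

The disc of radius $1$ about $F^{n+1}(\gamma_s(t))$ lies in $U(t+n+1)$. By (\ref{der}) and the quarter theorem, its image under $\Psi_{s,n+1}$ contains the open disc of radius $\frac14D_{n+1}(t)^{-2}$ about $\gamma_s(t)$. The map $F^n$ sends this image into $T+2\pi is_n$, and it sends $\gamma_{s'}$ into $T+2\pi is'_n$. This gives the second inequality.
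\end{proof}

\subsection*{Only countably many are of class $\Dw$}
The curves $\ex^{\gamma_s}$ with $s_0=0$ are pairwise disjoint, since $\exp$ is injective on $T$. So Proposition~\ref{inv} follows from:

\begin{lemma}
The set $E$ of $s$ such that $\gamma_s$ is of class $\Dw$ is countable.
\end{lemma}
\begin{proof}
Let $\eta:=1/6$ and $Q:=[0,1]\times[-1,1]$. Given $s\in E$, take a smooth tubular neighborhood of an arc of $\gamma_s$ slightly longer than $\gamma_s([1,4])$, and approximate its parametrization in the $C^1$ norm by a polynomial map. This yields:
\begin{itemize}
\item a polynomial map $\chi:\R^2\to\C$ with rational coefficients that is a diffeomorphism on a neighborhood of $Q$;
\item a function $h_s:[0,1]\to[-1,1]$ of class $\Dw$ such that $\chi$ maps the graph of $h_s$ onto a subarc of $\gamma_s$ containing $\gamma_s([1,4])$.
\end{itemize}
For $t\in[1,4]$ let $x_s(t)$ be the first coordinate of $\chi^{-1}(\gamma_s(t))$. Take an integer $C$ such that $h_s$ satisfies (\ref{bound}) and the interval $x_s([3,4])$ has length $\ge1/C$.

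Suppose $E$ is uncountable. Then infinitely many $s\in E$ have the same $\chi$ and $C$. Among these there are pairs $s,s'$ whose first difference occurs at an arbitrarily large index $n$. Take such a pair. Below, $c_1,c_2,\dots$ are positive constants that do not depend on the pair. Put
\[ \delta\ :=\ h_s-h_{s'},\qquad m\ :=\ \min_{t\in[1,2]}\log D_{n+1}(t),\qquad q\ :=\ \ex^{m/12}. \]
Then $m\ge n$, so we may take $m$ as large as we like. As $\chi$ is bi-Lipschitz on $Q$ and $\|h_{s'}'\|\le C$, Lemma~\ref{two} gives
\begin{equation}\label{twodelta}
c_1D_{n+1}(t)^{-2}\ \le\ |\delta(x_s(t))|\ \le\ c_2D_n(t)^{-1/2}\qquad(1\le t\le4).
\end{equation}
In particular, $\|\delta\|\ge c_1\ex^{-2m}$.

We now show that $\delta$ is much smaller than this at many points of $J:=x_s([3,4])$. Since $\gamma$ is invariant, for $t\in[3,4]$ we have
\[ D_{n-1}(t)\ =\ D_{n+1}(t-2)/D_2(t-2)\ \ge\ c_3\ex^m. \]
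Let $J'\subseteq J$ be a closed interval of length $q^{-3}=\ex^{-m/4}$. Let $\alpha$ be the corresponding subarc of $\gamma_s$, and $d$ the diameter of $F^{n-1}(\alpha)$. We can cover $F^{n-1}(\alpha)$ by at most $(2d+2)^2$ of its subsets of diameter $\le1$. Each of them lies in a disc $U(t+n-1)$ with $t\in[3,4]$, so by (\ref{der}) its preimage in $\alpha$ has diameter $\le c_4\ex^{-m/2}$. Projecting to $J'$ gives
\[ \ex^{-m/4}\ \le\ c_5(d+1)^2\ex^{-m/2}. \]
Hence $d\ge c_6\ex^{m/8}$ for large $m$. By (\ref{sep}), $F^n(\alpha)$ has diameter $\ge\sinh(d/8\pi)$. The length of $\alpha$ is bounded, so at some point $\gamma_s(t)$ of $\alpha$,
\[ D_n(t)^2\ \ge\ |(F^n)'(\gamma_s(t))|\ \ge\ c_7\sinh(d/8\pi), \]
where the first inequality is (\ref{der}). For large $m$, (\ref{twodelta}) now gives
\[ |\delta(x_s(t))|\ \le\ \exp(-c_8\ex^{m/8})\ \le\ \ex^{-q}. \]

Thus Proposition~\ref{prop} applies, with $2C$ in place of $C$. It yields $\|\delta\|\le\ex^{-p}$, where
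\[ \lw(p)\ =\ \lw(q)-\tfrac12\ =\ \lw(m/12)+\tfrac12. \]
But $\|\delta\|\ge c_1\ex^{-2m}$ gives $p\le3m$ for large $m$. So $\lw(3m)-\lw(m/12)\ge\frac12$ for arbitrarily large $m$, contradicting Lemma~\ref{growth}(ii).
\end{proof}

\subsection*{Cantor bouquets}
To find an invariant curve we use a theorem of Benini and Rempe \cite[Theorem 2.5]{BR}, in the case of a constant external address. For $f\in\B$, let $Y$ be the set of points whose orbit stays in the unbounded part of one given fundamental domain. Then $f(Y)\subseteq Y$, the restriction $f|_Y$ is injective, and $f(z)\to\infty$ as $z\to\infty$ in $Y$. The theorem says:
\begin{enumerate}
\item[(a)] $Y$ contains a closed unbounded connected set $X$ on which $f^n\to\infty$ uniformly;
\item[(b)] of any two closed unbounded connected subsets of $Y$, one contains the other.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $X$ as in (a). Then $f(X)$ is also a closed unbounded connected subset of $Y$. If $X\subseteq f(X)$, then $X\subseteq f^n(X)$ for all $n$, contradicting (a). So $f(X)\subseteq X$ by (b).

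Since $X\subseteq I(f)\subseteq J(f)$, the set $X$ is a final segment of a hair, and we identify it with $[0,\infty)$. The self-map $f|_X$ is continuous, injective, proper, and has no fixed point. So it is increasing and moves every point to the right. Hence $X$ has a parametrization $\beta$ as in Proposition~\ref{inv}.

Each curve given by that proposition lies in $J(f)$, and thus in a hair, which is then not of class $\Dw$. Two disjoint curves tending to $\infty$ cannot lie in the same hair. So there are continuum many such hairs.
\end{proof}

\section{Functions of Finite Order}\label{sec:fin}

\noindent
In this section $f\in\B$ has finite order. By \cite[Theorem 5.6]{RRRS} its tracts have bounded slope: there are constants $A_1,A_2$ such that the imaginary parts of any two points $z,w$ of a tract differ by at most $A_1\max\{\re z,\re w,0\}+A_2$. Hence we can fix $A\ge1$ such that for all sufficiently large $K$, and all $z,w$ in a common tract with $K\le\re z\le\re w$,
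\begin{equation}\label{slope}
\re F(w)\ \le\ \ex^{A\re w},\qquad|z-w|\ \le\ A\re w.
\end{equation}
We set $L:=100A$ and $R:=A+1$. We take $K\ge16\pi R$, large enough in terms of $A$ for the estimates below.

\subsection*{Head start}
The next lemma is a form of the head-start condition of \cite{RRRS}.

\begin{lemma}\label{head}
Let $z\ne w$ be points of a connected subset of $J_K$, and put $x_n:=\re F^n(z)$, $y_n:=\re F^n(w)$. Then:
\begin{enumerate}
\item[(i)] $\max\{x_n/y_n,\ y_n/x_n\}\to\infty$ as $n\to\infty$;
\item[(ii)] $2Ax_{n+j}\le\exp_j(2Ax_n)$ for all $n,j$;
\item[(iii)] if $y_n\ge Lx_n$, then $y_{n+j}\ge40\exp_j(y_n/40)$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d_n:=|F^n(z)-F^n(w)|$. By (\ref{EL}) we have $d_{n+1}\ge2d_n$. Combining (\ref{sep}) with $d_{n+1}\le A\max\{x_{n+1},y_{n+1}\}$ gives
\begin{equation}\label{ratio}
\frac{\max\{x_{n+1},y_{n+1}\}}{\min\{x_{n+1},y_{n+1}\}}\ \ge\ \frac4{A^2}\sinh^2\frac{d_n}{8\pi},
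\end{equation}
and (i) follows. For large $K$, (\ref{slope}) gives $2Ax_{n+1}\le2A\ex^{Ax_n}\le\ex^{2Ax_n}$, and thus (ii).

Suppose $y_n\ge Lx_n$. Then $d_n\ge0.99\,y_n$, and $0.99/4\pi>1/20$. So for large $K$, (\ref{ratio}) gives $\max\{x_{n+1},y_{n+1}\}\ge\ex^{y_n/20}$. On the other hand, $x_{n+1}\le\ex^{Ax_n}\le\ex^{y_n/100}$. Hence
\[ y_{n+1}\ \ge\ \ex^{y_n/20}\ \ge\ \max\{Lx_{n+1},\ 40\,\ex^{y_n/40}\}. \]
Now (iii) follows by induction on $j$.
\end{proof}

\subsection*{A uniform family of graphs}
\emph{In the rest of this section we assume, towards a contradiction, that $I(f)$ contains uncountably many pairwise disjoint arcs of class $\Dw$.} We shall repeatedly attach to each arc some data from a countable set, and keep only uncountably many arcs with the same data.

By Baire's theorem each of our arcs has a subarc on which $|f^n|\ge\ex^K$ for all $n$ from some $n_0$ on. Shrinking this subarc, we arrange that it lies in a rational disc on which $f^{n_0}$ is injective and has no zero. We may assume that $n_0$ and the disc are the same for all arcs. Applying a branch of $\log f^{n_0}$, we obtain uncountably many pairwise disjoint arcs of class $\Dw$ in $J_K$. Shrinking them again, we may assume that they are parametrized by
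\[ \alpha_h(x)\ :=\ \chi\big(x+ih(x)\big)\qquad(0\le x\le1). \]
Here $\chi$ is a fixed nonconstant complex affine map, and $h$ ranges over an uncountable set $\mathcal H$ of real functions of class $\Dw$ on $[0,1]$. We put
\[ u_{h,n}(x)\ :=\ \re F^n(\alpha_h(x)). \]

\begin{lemma}\label{data}
After shrinking $\mathcal H$ to an uncountable subset, there are $N\in\N$, nondegenerate compact intervals $I_1,I_2\subseteq I\subseteq[0,1]$, a point $\xi\in[0,1]$, and real numbers $1<a_0<b_0<c_0<d_0$ with the following property. Let $a_j,b_j,c_j,d_j$ be the images of $a_0,b_0,c_0,d_0$ under $\exp_j$. Then for all $h\in\mathcal H$ and all $j$, the function $u=u_{h,N+j}$ satisfies
\[ u\le a_j/2\ \text{ on }I_1,\qquad u\ge b_j\ \text{ on }I_2,\qquad u\le c_j\ \text{ on }I,\qquad u(\xi)>d_j. \]
\end{lemma}
\begin{proof}
Let $h\in\mathcal H$. By Lemma~\ref{head}(i) there is an $N$ such that $u:=u_{h,N}$ has $\max u>4L^2\min u$. Take a rational $v$ with $\min u<v<2\min u$. Let $\xi$ be a point where $u$ is maximal. Move from a point where $u$ is minimal towards $\xi$, until $u$ first takes the value $3Lv/2$. Let $I$ be the interval traversed, and let $I_1,I_2$ be short subintervals at its two ends. Then
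\[ u<v\ \text{ on }I_1,\qquad u>Lv\ \text{ on }I_2,\qquad u<2Lv\ \text{ on }I,\qquad u(\xi)>2L^2v. \]
These inequalities are strict, so we can make $\xi$ and the endpoints of the intervals rational. Thus we may assume that $N,v,\xi,I,I_1,I_2$ do not depend on $h$. Set
\[ a_0:=2Av,\qquad b_0:=Lv/40,\qquad c_0:=4ALv,\qquad d_0:=L^2v/20. \]
Since $L=100A$, these numbers are increasing. The upper bounds follow from Lemma~\ref{head}(ii). The lower bounds follow from Lemma~\ref{head}(iii), by comparison with a point of $I_1$.
\end{proof}

\noindent
We have $a_j=o(b_j)$ as $j\to\infty$. More precisely, the Abel equation for $\lw$ shows that
\begin{equation}\label{gap}
\eta\ :=\ \tfrac14\big(\lw(b_j)-\lw(a_j)\big)\ >\ 0
\end{equation}
does not depend on $j$. Shrinking $\mathcal H$ once more, we arrange that all $h\in\mathcal H$ satisfy (\ref{bound}) with this $\eta$ and the same $C$. In particular, they have a common Lipschitz constant. From now on, implied constants and the phrase ``for large $j$'' are uniform over $\mathcal H$.

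\begin{lemma}\label{thick}
There is a $\theta>0$ such that for all $h\in\mathcal H$ and all $j$, with $m:=N+j+1$, some $x\in I_1$ satisfies $r_m(\alpha_h(x))\ge\theta/a_j$.
\end{lemma}
\begin{proof}
Partition $I_1$ according to the value of $\lfloor\log u_{h,m}\rfloor$. Since $1\le u_{h,m}\le a_{j+1}$ on $I_1$, there are at most $a_j+1$ classes.

Let $x,x'$ be in the same class. The real parts of $F^m(\alpha_h(x))$ and $F^m(\alpha_h(x'))$ differ by a factor at most $\ex$. Starting from the point with the smaller real part, join them by a horizontal and then a vertical segment. By (\ref{slope}) this path has hyperbolic length at most $1+A=R$. So Lemma~\ref{koebe}(i) gives $|x-x'|=O\big(r_m(\alpha_h(x))\big)$.

Hence the length of $I_1$ is $O\big(a_j\max_{x\in I_1}r_m(\alpha_h(x))\big)$.
\end{proof}

\subsection*{Close graphs coincide}
Here is the main lemma:

\begin{lemma}\label{step}
For large $j$ and all $g,h\in\mathcal H$:\quad $\|h-g\|\le a_j^{-2}\ \Rightarrow\ \|h-g\|\le a_{j+1}^{-2}$.
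\end{lemma}
\begin{proof}
Put $\delta:=h-g$ and $m:=N+j+1$, and assume $\|\delta\|\le a_j^{-2}$. Let $T$ and $T'$ be the tracts containing $F^m(\alpha_h)$ and $F^m(\alpha_g)$. Let $\Psi_m$ be the inverse branch of $F^m$ along $\alpha_h$.

Take $x\in I_1$ as in Lemma~\ref{thick}, and set $w:=F^m(\alpha_h(x))$, $w':=F^m(\alpha_g(x))$. We have $|\alpha_h(x)-\alpha_g(x)|=O(a_j^{-2})$. So for large $j$, Lemma~\ref{koebe}(iii) gives $\alpha_g(x)\in\Psi_m(\Delta(w,1))$. It follows that $F^n(\alpha_g)$ and $F^n(\alpha_h)$ lie in the same tract for each $n<m$, so $\Psi_m$ is also the inverse branch along $\alpha_g$. It also follows that $\rho(w,w')\le1$. As $\re w,\re w'\le a_{j+1}/2$, this yields $|w-w'|\le a_{j+1}$.

Let $y\in I_2$ and $z:=F^m(\alpha_h(y))$. We claim that
\begin{equation}\label{near}
\dist\big(z,F^m(\alpha_g)\big)\ =\ O(a_{j+1}).
\end{equation}
Consider the strip $S:=\{\zeta:\ a_{j+1}\le\re\zeta\le d_{j+1}\}$. By Lemma~\ref{data}, $F^m(\alpha_g)$ has a subarc $\beta'\subseteq S$ that joins the two sides of $S$ and meets them only in its endpoints. By the same lemma, $F^m(\alpha_h(I))$ has a subarc $\beta\subseteq S$ that joins the left side of $S$ to $z$. Let $\zeta$ and $\zeta'$ be the endpoints of $\beta$ and $\beta'$ on the left side. By (\ref{slope}),
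\[ |\zeta-\zeta'|\ \le\ |\zeta-w|+|w-w'|+|w'-\zeta'|\ \le\ (2A+1)a_{j+1}. \]
At most one translate of $T$ by a multiple of $2\pi i$ equals $T'$. So we can choose $k$ with
\[ |\zeta-\zeta'|\ <\ 2\pi k\ \le\ |\zeta-\zeta'|+4\pi,\qquad T\pm2\pi ik\ \ne\ T'. \]
The arcs $\beta\pm2\pi ik$ lie in $S$ and are disjoint from $\beta'$. One starts above $\zeta'$ and the other below it, so they lie in different components of $S\setminus\beta'$. Hence the segment from $z-2\pi ik$ to $z+2\pi ik$ meets $\beta'$. This proves (\ref{near}).

Now $\re z\ge b_{j+1}$ and $a_{j+1}=o(b_{j+1})$. So for large $j$ the point of $F^m(\alpha_g)$ given by (\ref{near}) lies in $\Delta(z,1)$, and we can pull it back by Lemma~\ref{koebe}(ii). We obtain $\dist(\alpha_h(y),\alpha_g)=O(a_{j+1}/b_{j+1})$. The Lipschitz bound on $g$ then gives, for large $j$,
\[ \|\delta\|_{I_2}\ =\ O(\ex^{a_j-b_j}),\qquad\text{and so}\qquad\|\delta\|_{I_2}\ \le\ \ex^{-b_j/2}. \]
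Apply Proposition~\ref{prop} with $q=b_j/2$, $J=I_2$, and $2C$ in place of $C$. It gives $\|\delta\|\le\ex^{-p}$, where by (\ref{gap}) and Lemma~\ref{growth}(ii),
\[ \lw(p)\ =\ \lw(b_j/2)-3\eta\ =\ \lw(2a_j)+\eta+o(1). \]
Thus $p\ge2a_j$ for large $j$, and $\|\delta\|\le\ex^{-2a_j}=a_{j+1}^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $j_0$ such that Lemma~\ref{step} holds for all $j\ge j_0$. As $\mathcal H$ is an uncountable subset of the separable space $C[0,1]$, it has distinct elements $g,h$ with $\|h-g\|\le a_{j_0}^{-2}$. By induction, $\|h-g\|\le a_j^{-2}$ for all $j\ge j_0$. So $g=h$, a contradiction.
\end{proof}

\section{Sharpness, an Analytic Hair, and Final Remarks}\label{fs}

\noindent
The first two subsections show that neither the class $\Dw$ nor the countable exceptional set in Theorem~\ref{B} is an artifact of the proof.

\subsection*{Sharpness}
The following is a Cauchy estimate of the kind behind \'Ecalle's results~\cite{Ec}. We include it only to locate the threshold.

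\begin{lemma}
Let $f(z)=\ex^z+\kappa$ with $\kappa\in\C$. Then $I(f)$ contains continuum many pairwise disjoint curves, each having a parametrization $g$ with $g'$ nowhere zero and $\sup|g^{(k)}|^{1/k}=O(\Lambda(k))$.
\end{lemma}
\begin{proof}
Let $s\in\{0,1\}^\N$, and let $t$ be real and large in terms of $\kappa$. For complex $\tau$ write $\tau_j:=\exp_j(\tau)$, and likewise $t_j:=\exp_j(t)$. Set
\[ \phi_j(u)\ :=\ \log\Big(1+\frac{2\pi is_j-\kappa+u}{\tau_j}\Big),\qquad v_n(\tau)\ :=\ (\phi_1\circ\cdots\circ\phi_n)(0),\qquad v_0:=0. \]
Let $n\ge1$ and $|\tau-t|\le\epsilon_n:=1/(10\,t_1\cdots t_{n-2})$, an empty product being $1$. From $\tau_{j+1}-t_{j+1}=t_{j+1}(\ex^{\tau_j-t_j}-1)$ we get by induction
\[ |\tau_j-t_j|\ \le\ 2\,t_1\cdots t_j\,\epsilon_n\ \le\ 1/5\qquad(j\le n-2). \]
Hence $\re\tau_j\ge t_j/2$ for $j\le n-1$, and $|\tau_j|\ge t_j^{1/2}$ for $1\le j\le n$. So $\phi_1,\dots,\phi_n$ are $1$-Lipschitz self-maps of the closed unit disc, and $|\phi_n(0)|\le t_n^{-1/4}$. With $y:=t_{n-1}$ this gives $|v_n-v_{n-1}|\le\ex^{-y/4}$ on the disc $|\tau-t|\le\epsilon_n$.

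Let $k\ge1$. By Lemma~\ref{growth}(i),
\[ t_1\cdots t_{n-2}\ \le\ \frac{\Lambda(y)}{y}\ \le\ \frac{\Lambda(k)}{k}\max\{1,y/k\}. \]
Also $\max\{1,y/k\}^k\ex^{-y/8}\le8^k$. Cauchy's inequality therefore yields
\[ |(v_n-v_{n-1})^{(k)}(t)|\ \le\ \big(80\Lambda(k)\big)^k\ex^{-t_{n-1}/8}. \]
Thus $v:=\lim v_n$ is $C^\infty$, with $|v^{(k)}(t)|\le2\ex^{-t/8}(80\Lambda(k))^k$. In particular $|v'(t)|\le1/2$ for large $t$. So $g(t):=t+2\pi is_0+v(t)$ is injective and has the required derivatives. By construction, $|f^j(g(t))-t_j-2\pi is_j|\le1$ for all $j$. Hence $g$ lies in $I(f)$, and different $s$ give disjoint curves.
\end{proof}

\subsection*{A parabola as a hair}
Semiconjugacies are a standard source of invariant analytic curves; see \cite{Er}. For $\lambda>0$ consider the entire function
\[ f(w)\ :=\ \big(\pi-i\lambda\cos\sqrt w\,\big)^2 \]
of order $1/2$. Its singular values are among $0$ and $(\pi\pm i\lambda)^2$. For small $\lambda$ the disc $|w|<20$ contains them, and $f$ maps the closure of this disc into the disc. So $f$ is of disjoint type, $J(f)$ is a Cantor bouquet~\cite{BJR}, and all points of a hair other than its endpoint escape~\cite{Ba}. For real $y$ we have
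\[ f\big((\pi+iy)^2\big)\ =\ (\pi+i\lambda\cosh y)^2. \]
Let $y_0$ be the largest fixed point of $\lambda\cosh y$. The points $(\pi+iy)^2$ with $y>y_0$ escape, and $(\pi+iy_0)^2$ is fixed. Therefore $\{(\pi+iy)^2:\ y\ge y_0\}$ is a hair. It is analytic, and no iterate of $f$ maps a subarc of it into a line.

\subsection*{Final Remarks}
The hypothesis $f\in\B$ enters through the logarithmic coordinates, and above all through (\ref{sep}), which forces exponential growth along every hair. For unbounded singular sets we have no substitute for this inequality, and we do not know the answer to \cite[Question 1]{CHW} there.

\medskip\noindent
We also do not know whether Theorem~\ref{B} holds for all $f\in\B$. Section~\ref{sec:inv} compares parts of a hair that lie two iterates apart, whereas Section~\ref{sec:fin} works inside an arbitrarily short arc, and for that we needed Lemma~\ref{head}.

\medskip\noindent
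The hyperlogarithms of \cite{DHK} continue with $\ell_{\omega^2},\ell_{\omega^3},\dots$, each solving the Abel equation of its predecessor. It would be interesting to know whether $\ell_{\omega^{n+1}}$ gives the threshold for the hairs of functions that grow like the inverse of $\ell_{\omega^n}$.

\begin{thebibliography}{99}

\bibitem{AO} J. M. Aarts and L. G. Oversteegen, \emph{The geometry of Julia sets}, Trans. Amer. Math. Soc. \textbf{338} (1993), 897--918.

\bibitem{Bang} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{Ba} K. Bara\'nski, \emph{Trees and hairs for some hyperbolic entire maps of finite order}, Math. Z. \textbf{257} (2007), 33--59.

\bibitem{BJR} K. Bara\'nski, X. Jarque, and L. Rempe, \emph{Brushing the hairs of transcendental entire functions}, Topology Appl. \textbf{159} (2012), 2102--2114.

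\bibitem{BR} A. M. Benini and L. Rempe, \emph{A landing theorem for entire functions with bounded post-singular sets}, Geom. Funct. Anal. \textbf{30} (2020), 1465--1530.

\bibitem{BeR} W. Bergweiler and L. Rempe, \emph{The escaping set in transcendental dynamics}, survey (2025).

\bibitem{Co} P. Comd\"uhr, \emph{Nowhere differentiable hairs for entire maps}, Math. Z. \textbf{292} (2019); arXiv:1803.05679.

\bibitem{CHW} W. Cui, J. Huang, and L. Wang, \emph{Non-analyticity of hairs of exponential maps}, arXiv:2609.32703 (2026).

\bibitem{DK} R. L. Devaney and M. Krych, \emph{Dynamics of $\exp(z)$}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 35--52.

\bibitem{DHK} L. van den Dries, J. van der Hoeven, and E. Kaplan, \emph{Logarithmic hyperseries}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5199--5241.

\bibitem{Ec} J. \'Ecalle, \emph{The natural growth scale}, in: Algebraic Combinatorics, Resurgence, Moulds and Applications (CARMA), vol.~1, European Mathematical Society, 2020.

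\bibitem{Er} A. Eremenko, \emph{Invariant curves and semiconjugacies of rational functions}, Fund. Math. \textbf{219} (2012), 263--270.

\bibitem{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem{NSV} F. Nazarov, M. Sodin, and A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{RS} A. Rainer and G. Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. \textbf{110} (2016), 17--32.

\bibitem{RRRS} G. Rottenfusser, J. R\"uckert, L. Rempe, and D. Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011), 77--125.

\bibitem{V} M. Viana da Silva, \emph{The differentiability of the hairs of $\exp(Z)$}, Proc. Amer. Math. Soc. \textbf{103} (1988), 1179--1184.

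\end{thebibliography}

\end{document}
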